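# Almost every exponential map is hyperbolic or has bounded scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_\kappa(z)=e^{z+\kappa}$. We prove that for Lebesgue almost every non-hyperbolic parameter, and for every parameter in a non-hyperbolic stable component, the singular value $0$ is recurrent and
$$\limsup_{n\to\infty}\ |(f_\kappa^n)'(0)|\cdot\min_{1\le j\le n}|f_\kappa^j(0)|\le C_*,$$
where $C_*$ is an absolute constant. Thus density of hyperbolicity and Hubbard's full measure conjecture hold outside this class of maps. In particular, Collet–Eckmann and summable parameters form a null set, and almost every non-hyperbolic map has zero Lyapunov exponent at its singular value.

## 1. Introduction

The map $f=f_\kappa\colon z\mapsto e^{z+\kappa}$ is conjugate by a translation to $e^z+\kappa$. It is *hyperbolic* if it has an attracting cycle. Let $\mathcal H$ be the open set of hyperbolic parameters and let $\mathcal N=\mathbb C\setminus\mathcal H$.

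The fundamental conjecture for this family, which motivates the study of parameter rays in [BBS], is that $\mathcal H$ is dense. Hubbard suggested the stronger statement that $\mathcal N$ has measure zero (see [Q, Do]).

### Previous results

Escaping parameters have Hausdorff dimension two [Q], while parameter rays have dimension one [BBS]. Misiurewicz parameters form a null set (Badeńska [Ba]) and are density points of $\mathcal H$ (Dobbs [Do]), as is $\kappa=0$ (Wang–Zhang [WZ]). The largest class previously shown to be null is the following.

**Theorem (Aspenberg–Cui [AC]).** *The parameters for which $0$ lies in the Julia set and is not recurrent form a null set contained in $\overline{\mathcal H}$.*

Rigidity of non-recurrent maps is studied in [RvS, Be]. Makienko–Sienra [MS] and Urbański–Zdunik [UZ] proved instability under certain conditions of summability type, which allow recurrence. Levin, Przytycki and Shen [LPS] proved that the lower Lyapunov exponent of $0$ is non-negative for all $\kappa\in\mathcal N$. To my knowledge, it was not known whether the Collet–Eckmann parameters have measure zero.

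### Results

Put
$$a_n=f^n(0),\qquad D_n=(f^n)'(0)=a_1\cdots a_n,\qquad \Delta_n=\min_{1\le j\le n}|a_j|,\qquad \Gamma_n=\Delta_n|D_n|.$$

**Theorem A.** *There is an absolute constant $C_*$ such that almost every $\kappa\in\mathcal N$, and every $\kappa$ in the interior of $\mathcal N$, satisfies*
$$\Delta_n\to0\qquad\text{and}\qquad\limsup_{n\to\infty}\Gamma_n\le C_*.\tag{BS}$$

We call (BS) *bounded scaling*. It says that $0$ is recurrent and that the derivative along its orbit is eventually bounded by a fixed multiple of the reciprocal of the closest return so far.

**Corollary B.** *The parameters $\kappa\in\mathcal N$ satisfying at least one of the following conditions form a null set, and each of them is a limit of hyperbolic parameters.*

1. *$|D_n|\to\infty$. This includes all summable and all Collet–Eckmann parameters.*
2. *$\limsup\frac1n\log|D_n|>0$.*
3. *The ratios $\Delta_n/\Delta_{n+1}$ are unbounded.*
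4. *The singular value is radial: along some subsequence, $a_n$ is bounded and a disc of fixed radius about $a_n$ pulls back univalently to $0$.*

**Corollary C.** *For almost every $\kappa\in\mathbb C$ the limit $\lim\frac1n\log|D_n|$ exists. It is negative if $f_\kappa$ is hyperbolic and zero otherwise.*

So the exponential family has no counterpart of the positive measure sets of Collet–Eckmann parameters found in real quadratic and rational dynamics.

Theorem A does not settle the two conjectures. It shows that they are equivalent, respectively, to the set defined by (BS) having empty interior and having measure zero. One expects (BS) to hold for the exponential analogues of Feigenbaum maps, and our method does not apply to them.

### Method

When $\Gamma_n$ is large, orbits avoiding a small disc about $0$ admit univalent pullbacks of definite size (§2). The induction is in the spirit of the Shishikura–Tan proof of Mañé's theorem [ST] and of [BRSS].

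From this we deduce a transversality estimate at the finite time $n$, with no assumption on the later orbit (§3). This is the main new tool. Infinitesimal pullback arguments go back to work such as [Ts, Le, ALM]. Here we use an unbounded Beltrami coefficient, which is controlled on average because preimages of discs about $0$ are half-planes.

Transversality gives univalent charts in parameter space (§4). In these charts we find hyperbolic parameters by sending the singular orbit far to the left, as in [De, WZ, Do]. There are too many of them for a typical point of $\mathcal N$ (§5).

### Notation

We write $B(z,r)$ for open discs and $B_r=B(0,r)$. Let $P_n=\{a_0,\dots,a_{n-1}\}$, the set of singular values of $f^n$. With $D_0=1$, put
$$M_n=\max_{0\le j\le n}|D_j|,\qquad\gamma_n=\log\Gamma_n,\qquad R_n=\log\frac{\Delta_n}{|a_{n+1}|}=\min_{j<n}\operatorname{Re}(a_j-a_n).$$
In §§2–4, $C$ and $c$ denote positive absolute constants that may change from line to line.

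## 2. Univalent pullbacks

The *radius* of an orbit $y_0,\dots,y_m$ is the largest $s\le\infty$ such that the branch of $f^{-m}$ sending $y_m$ to $y_0$ extends holomorphically to $B(y_m,s)$. Such an extension is univalent. Let $s_n$ be the radius of $a_0,\dots,a_n$. An orbit *avoids* $B_\rho$ if $|y_j|\ge\rho$ for $1\le j\le m$; there is no condition on $y_0$.

A branch of $f^{-l}$ on a disc can be pulled back once more exactly when it omits $0$. We use Koebe's theorems freely, in particular in the form
$$s|g'(w)|\le4|g(w)|\quad\text{if $g$ is univalent on $B(w,s)$ and omits }0.\tag{2.1}$$
For such $g$ we also have $1/9\le|g/g(w)|\le9$ on $B(w,s/2)$.

**Lemma 2.1.** *Let $n\ge1$.*

(a) *$s_n=|a_n-a_j|$ for some $j<n$; in particular $s_n\ge R_n$. Moreover, $s_n$ is continuous in $\kappa$.*

(b) *$s_nM_{n-1}\le4|D_n|$.*

(c) *If $R_n\ge1$ and $|D_{n+1}|\le e^{-3}$, that is, if $R_n\ge\max(1,\gamma_n+3)$, then $\kappa\in\mathcal H$.*

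*Proof.* (a) We have $s_n\le|a_n|$ because $f$ omits $0$. Since $f^n$ is a covering over $\mathbb C\setminus P_n$, the boundary of the maximal disc meets $P_n$. On a smaller closed disc, the successive logarithms defining the branch persist under small changes of $\kappa$. This gives lower semicontinuity. Upper semicontinuity follows from compactness of normalized univalent maps.

(b) For $j<n$, apply (2.1) to the branch sending $a_n$ to $a_{j+1}$.

(c) By (a) and Koebe, $f^{n+1}$ maps $B(0,1/(4|D_n|))$ into the strictly smaller disc $B(0,e|a_{n+1}|)$. ∎

**Lemma 2.2.** *There is an absolute constant $C_0\ge1$ with the following property. Let $\rho>0$ and let $d\colon\mathbb C\to[0,\infty)$ be $1$-Lipschitz. Suppose that*

(i) *$d(y)\ge40$ whenever $|f(y)|=\rho$;*

(ii) *$\min(d(a_k),s_k)\le\rho|D_k|/C_0$ for all $k\ge0$.*

*Then every orbit $y_0,\dots,y_m$ avoiding $B_\rho$ has radius at least $d(y_m)/4$.*

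*Proof.* We use induction on $m$, the case $m=0$ being trivial. Let $w=y_m$ and assume $\delta=d(w)>0$. Let $U\subset U'\subset U''$ be the discs about $w$ of radii $\delta/4$, $3\delta/8$ and $7\delta/16$. Write $g_l$ for the branch sending $w$ to $y_{m-l}$.

Pull $U$ back step by step. If none of $g_0(U),\dots,g_{m-1}(U)$ meets $B_\rho$, then $g_m$ is defined on $U$ and we are done. Otherwise let $l<m$ be the first index for which $g_l(U)$ meets $B_\rho$.

Each $\zeta\in U$ is the endpoint of the orbit $g_l(\zeta),\dots,g_0(\zeta)$, which avoids $B_\rho$, and $d(\zeta)\ge3\delta/4$. By induction, $g_l$ extends to $U''$.

Suppose $g_l(\zeta)=0$ for some $\zeta\in U'$. Then $\zeta=a_l$ and $\min(d(a_l),s_l)\ge\delta/16$. Koebe and (ii) give
$$|y_{m-l}|=|g_l(w)|\le C\delta/|D_l|\le16C\rho/C_0<\rho$$
if $C_0$ is large. This is a contradiction, since $m-l\ge1$.

Hence $g_l$ omits $0$ on $U'$, and $g_{l+1}$ is defined there. By (2.1), $|g_{l+1}'|=|g_l'/g_l|\le32/\delta$ on $U$. Therefore
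$$g_{l+1}(U)\subset B(y_{m-l-1},8).$$
The connected set $g_l(U)$ meets both $B_\rho$ and its complement, so $g_{l+1}(U)$ meets the line $|f|=\rho$. By (i), $d(y_{m-l-1})\ge32$. By induction, the orbit $y_0,\dots,y_{m-l-1}$ has radius at least $8$. Composing the two branches defines $g_m$ on $U$. ∎

**Corollary 2.3.** *Let $S\ge40$, $p\ge1$, $\rho\le e^{-40}\Delta_p$ and $\rho M_p\ge C_0S$. Then every orbit avoiding $B_\rho$ and ending at $y$ has radius at least $d(y)/4$, where*
$$d(y)=\min\Big\{S,\ \max\Big(\operatorname{dist}(y,P_p),\ \frac{\rho}{C_0}\min_{k<p}|D_k|\Big)\Big\}.$$

*Proof.* Condition (i) is clear, and so is (ii) for $k<p$. If $k\ge p$, then $|D_k|\ge M_p$ or $M_{k-1}\ge M_p$. Using Lemma 2.1(b) in the second case, we get
$$\min(S,s_k)\le S|D_k|/M_p\le\rho|D_k|/C_0\qquad(k\ge p).\tag{2.2}$$
This gives (ii) for $k\ge p$. ∎

## 3. Transversality at a finite time

**Lemma 3.1.** *There is an absolute constant $C_1\ge1$ with the following property. If $\Gamma_n\ge C_1$ and $\Delta=\Delta_n$, there are a continuous function $V\colon\mathbb C\to\mathbb C$ and numbers $b,\beta\in\mathbb C$ such that*

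(V1) *$V(f(z))=f(z)(V(z)+b)$ whenever $|f(z)|\ge\Delta/9$;*

(V2) *$|V(z)-V(z')|\le C(1+|\operatorname{Re}(z-z')|)/\Delta$ for all $z,z'$;*

(V3) *$|V(z)-\beta z|\le C$ for $|z|\le2\Delta$, and $\frac12\le|V(0)|\le\frac32$.*

*Proof.* Let $L$ be a large absolute constant, to be fixed in Step 2. Until then, constants do not depend on $L$. Put
$$r=e^{-40L}\Delta,\qquad\rho=e^{-L}r,\qquad S=40L,\qquad C_1=C_0Se^{41L}.$$
Corollary 2.3 applies with $p=n$. Thus an orbit that avoids $B_\rho$ and ends in the half-plane $\{|f|\le r\}$ has radius at least $10L$.

**Step 1: the mean number of visits to an annulus.** Let $A=\{r/2\le|z|\le r\}$ and
$$E_k=\{z: f^k(z)\in A,\ |f^j(z)|\ge\rho\text{ for }1\le j<k\},\qquad N=\sum_{k\ge1}\mathbf 1_{E_k}.$$
We claim that for all $t\ge\rho$ and $z_0\in\mathbb C$,
$$\int_{B_t}N(z)\,|z-z_0|^{-3/2}\,d^2z\le CL^2t^{1/2}.\tag{3.1}$$

Partition the vertical strip $f^{-1}(A)$ into rectangles $Q$ of height $1$. Let $q$ be the centre of $Q$ and put $Q'=Q-3L$. Each point of $E_k\cap B_t$ lies in a set $g(Q)$, where $g$ is a branch of $f^{-(k-1)}$ on $B(q,9L)$. Consider all triples $(k,Q,g)$ that arise in this way.

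*The sets $g(Q')$ are pairwise disjoint.* For $1\le j<k$, the map $f^j\circ g$ is univalent, omits $0$, and has modulus at least $\rho$ at some point of $Q$. So its modulus on $Q'$ is at least $c\rho\ge e^{-L}\rho$. On the other hand, $|f^k\circ g|\le e^{-2L}\rho$ on $Q'$. Hence a point of $g(Q')$ determines $k$ as its first positive entry time into $B(0,e^{-L}\rho)$. It then determines $Q$ and $g$.

*The sets $g(Q')$ lie in $B_{Ct}$.* If $g$ omits $0$ on $B(q,8L)$, this follows from Koebe. Otherwise $a_{k-1}\in B(q,8L)$ and $g(a_{k-1})=0$. Then $s_{k-1}\ge L$, and $|a_k|<\Delta$ forces $k-1\ge n$. By (2.2), $L|g'(a_{k-1})|\le\rho$. So $|g|\le C\rho$ on $B(q,8L)$.

Put $l=|g'(q)|$. By Koebe, $g(Q)$ and $g(Q')$ have diameter comparable to $l$, area comparable to $l^2$, and mutual distance at most $CLl$. If $\delta=\max(l,\operatorname{dist}(z_0,g(Q)))$, it follows that
$$\int_{g(Q)}|z-z_0|^{-3/2}\le Cl^2\delta^{-3/2}\le CL^2\int_{g(Q')}|z-z_0|^{-3/2}.$$
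Summing over all triples proves (3.1).

In particular, for $t\ge\rho$ and $|z_0|\le2t$,
$$\int_{B_t}\frac{N(z)}{|z-z_0|}\,d^2z\le CL^2t,\qquad\int_{B_t}N\le CL^2t^2.\tag{3.2}$$
Also, the integral of $N(z)/|z-z_0|$ over $B(z_0,\epsilon)$ is $O(\epsilon^{1/2})$, locally uniformly in $z_0$. Hence the Cauchy transforms below are continuous.

**Step 2: a Beltrami coefficient.** Write $f^*\nu=(\nu\circ f)\overline{f'}/f'$. For $\nu\in L^\infty(A)$, extended by zero, define
$$\mu=\sum_{k\ge1}\mathbf 1_{E_k}(f^k)^*\nu,\qquad\tilde\mu=\nu+\mu\mathbf 1_{\mathbb C\setminus B_\rho},\qquad h_\nu(z)=\frac1\pi\int_{B_\rho}\frac{\mu(x)}{z-x}\,d^2x.$$
Then $|\mu|\le N\|\nu\|_\infty$ and $\mu=f^*\tilde\mu$. By (3.2), $\|h_\nu\|_\infty\le CL^2\rho\|\nu\|_\infty$.

Take a smooth function $0\le\chi\le1$ that equals $1$ on $B_{r/2}$, vanishes outside $B_r$, and satisfies $|\bar\partial\chi|\le C/r$. Fix $L$ so large that the norm of the operator $\nu\mapsto h_\nu$, multiplied by $\|\bar\partial\chi\|_\infty$, is at most $1/4$. Then the equation
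$$\nu=-(1+h_\nu)\,\bar\partial\chi$$
has a solution, with $\|\nu\|_\infty\le C/\Delta$ and $\|h_\nu\|_\infty\le1/2$. The function $\eta=\chi\cdot(1+h_\nu)$ satisfies, in the sense of distributions,
$$\bar\partial\eta=\mu\mathbf 1_{B_\rho}-\nu=\mu-\tilde\mu.$$

**Step 3: the vector field.** Put
$$u(z)=\frac1\pi\int\frac{\tilde\mu(x)}x\Big(\frac1{z-x}+\frac1x\Big)d^2x.$$
Since $\tilde\mu$ vanishes on $B_\rho$ and $|\tilde\mu|\le C(1+N)/\Delta$, the integral converges by (3.2). We have $u(0)=0$ and $\bar\partial u=\tilde\mu/z$.

We claim that $|u(z)-u(z')|\le C/\Delta$ if $t/2\le|z|,|z'|\le t$ with $t\ge4\rho$. The kernel of this difference is bounded by

- $C/(t|x|)$ for $|x|\le t/4$;
- $Ct^{-1}(|x-z|^{-1}+|x-z'|^{-1})$ for $t/4\le|x|\le2t$;
- $Ct/|x|^3$ for $|x|\ge2t$.

Applying (3.2), on dyadic annuli in the last range, proves the claim. The same argument works for all $z,z'\in\overline B_{4\rho}$ with $t=4\rho$, since then the first range contributes nothing. Consequently
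$$|u(z)-u(z')|\le\frac C\Delta\big(1+\big|\log|z/z'|\big|\big),\qquad|u|\le\frac C\Delta\ \text{ on }\overline B_{2\Delta}.\tag{3.3}$$

As $f'=f$, we have $\bar\partial(u\circ f)=f^*\tilde\mu=\mu$. By Weyl's lemma, the continuous function $u(f(z))-zu(z)-\eta(z)$ is entire. By (3.3) it is $O(|z|\log|z|)$ at infinity, so it equals $b_0+\beta z$ for some $b_0,\beta$. Define
$$V(z)=u(f(z))-b_0=z(u(z)+\beta)+\eta(z),\qquad b=b_0+\beta.$$
Comparing the second expression at $f(z)$ with the first at $z$ gives (V1), because $\eta$ vanishes outside $B_r$. Together with (3.3), the first expression gives (V2) and the second gives (V3). ∎

For fixed $n$ and $0\le j<n$, put
$$\varepsilon_j=\frac{|D_j|}{|D_n|}+\frac{1+|\operatorname{Re}(a_n-a_j)|}{\Gamma_n},\qquad\sigma=\min(s_n,\Gamma_n).$$
The first term of $\varepsilon_j$ is at most $4/s_n$, by Lemma 2.1(b). Note also that
$$|D_n|\ge\Gamma_n^{1/2}\quad\text{if }\Gamma_n\ge1.\tag{3.4}$$
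Indeed, $|D_n|\ge\Gamma_n$ if $\Delta_n\le1$, and $|D_n|\ge\Delta_n$ otherwise.

**Proposition 3.2.** *There is an absolute constant $c_1>0$ with the following property. If $\varepsilon_i\le c_1$ for some $i<n$, then there is $\Omega\ne0$ such that*

(a) *$|\Omega^{-1}\partial_\kappa(a_n-a_j)-1|\le\varepsilon_j/(10c_1)$ for all $j<n$;*

(b) *$|\Omega|^{-1}\le C(1+|\kappa|)\Gamma_n^{-1/2}$;*

(c) *$|\partial_\kappa\log(D_na_m)|\le C|\Omega|/\sigma$ whenever $1\le m\le n$ and $|a_m|=\Delta_n$.*

*Proof.* Take $c_1\le1/C_1$, so that Lemma 3.1 applies. Since $\partial_\kappa f^{k+1}=f^{k+1}\cdot(\partial_\kappa f^k+1)$, induction and (V1) give
$$b\,\partial_\kappa f^k(z)=V(f^k(z))-V(z)(f^k)'(z)\tag{3.5}$$
whenever the orbit $z,\dots,f^k(z)$ avoids $B_{\Delta/9}$.

Taking $z=0$ and using (V2) and (V3), we obtain
$$b\,\partial_\kappa(a_n-a_j)=-V(0)D_n\,(1+O(\varepsilon_j)).$$
For small $c_1$, the case $j=i$ shows that $b\ne0$. Then (a) holds with $\Omega=-V(0)D_n/b$.

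For (b), let $t=\max(1,\Delta)$. Since $\Delta\le|a_1|$, we have $0\le\log t\le|\kappa|$. By (V1), $b=V(t)/t-V(\log t-\kappa)$. So $|b|\le3+C(1+|\kappa|)/\Delta$, and (b) follows from (3.4).

For (c), let $g$ be the branch of $f^{-n}$ with $g(a_n)=0$. On $U=B(a_n,\sigma/2)$, Koebe gives
$$|g|\le2\Delta,\qquad|g'|\ge c/|D_n|,\qquad|f^j\circ g|\ge\Delta/9\quad(1\le j\le n).$$
The holomorphic function $H=(\partial_\kappa f^n)\circ g$ satisfies $H'(a_n)=\partial_\kappa\log D_n$. By (3.5), (V2) and (V3), for $\zeta\in U$,
$$bH(\zeta)+\beta\frac{g(\zeta)}{g'(\zeta)}-V(a_n)=V(\zeta)-V(a_n)-\frac{V(g(\zeta))-\beta g(\zeta)}{g'(\zeta)}=O(|D_n|).$$
The left side is holomorphic and $(g/g')'(a_n)=1$. Cauchy's estimate gives
$$b\,\partial_\kappa\log D_n=-\beta+O(|D_n|/\sigma).$$
By (3.5), (V3) and Lemma 2.1(b),
$$b\,\partial_\kappa\log a_m=V(a_m)/a_m-V(0)D_{m-1}=\beta+O(|D_n|/\sigma).$$
Adding the last two formulas proves (c). ∎

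## 4. Charts in parameter space

Fix $\kappa_0$ and $i<n$, and let
$$\varphi(\kappa)=(a_n-a_i)(\kappa)-(a_n-a_i)(\kappa_0).$$
Given $|\omega|=1$, lift the ray $t\mapsto t\omega$ to a path $\kappa(t)$ starting at $\kappa_0$, with $\varphi(\kappa(t))=t\omega$. As long as $\varepsilon_i\le c_1$ along the path, Proposition 3.2 gives $|\Omega\dot\kappa|\le2$ and
$$|\dot\kappa|\le C(1+|\kappa|)\Gamma_n^{-1/2},\qquad|\dot\gamma_n|\le C/\sigma,\qquad|\dot\sigma|\le C(1+1/\sigma).\tag{4.1}$$

Here dots on real functions denote Dini derivatives. Each of $\gamma_n$, $\sigma$ and $R_n$ is locally a continuous selection from finitely many smooth functions, so it suffices to differentiate those that attain the current value. For the last estimate in (4.1), use Proposition 3.2(c) if $\sigma=\Gamma_n$. If $\sigma=s_n=|a_n-a_j|$, use part (a), noting that $\varepsilon_j\le4/\sigma+2$.

The first estimate keeps the path bounded on bounded time intervals. So the lift continues as long as $\varepsilon_i\le c_1$. If all radii of a domain star-shaped about $0$ can be lifted, we obtain a univalent inverse $G$ of $\varphi$ on that domain, with $G(0)=\kappa_0$.

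**Lemma 4.1.** *There is an absolute constant $c_2\in(0,1/2)$ with the following property. Let $\sigma_0>0$ and $\tau=\tau(\sigma_0)=c_2\min(\sigma_0,\sigma_0^2)$. Suppose that at $\kappa_0$ we have $s_n\ge\sigma_0$, and that $(1+|a_n|)/\Gamma_n$ is sufficiently small in terms of $\sigma_0$. Then there is a univalent map $G$ on $B_{2\tau}$ with*
$$G(0)=\kappa_0,\qquad a_n(G(\zeta))=a_n(\kappa_0)+\zeta,\qquad|G'(0)|\le C(1+|\kappa_0|)\Gamma_n(\kappa_0)^{-1/2}.$$
*On $G(B_\tau)$, both $|D_n|$ and $1/\Delta_n$ are at most $|D_n(\kappa_0)|^3$.*

*Proof.* Take $i=0$. Initially $\sigma\ge\sigma_0$. Consider $t\le2\tau$. As long as $\sigma\ge\sigma_0/2$ and $|\gamma_n-\gamma_n(\kappa_0)|\le1$, the hypothesis and (3.4) give $\varepsilon_0<c_1$. For small $c_2$, (4.1) then improves these bounds to $\sigma\ge3\sigma_0/4$ and $|\gamma_n-\gamma_n(\kappa_0)|\le1/2$. So they persist, and $G$ exists.

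By (3.4), $\log|D_n\circ G|$ is a positive harmonic function on $B_{2\tau}$. Harnack's inequality gives the bound on $|D_n|$. Finally, $1/\Delta_n\le|D_n|$ because $\Gamma_n\ge1$. ∎

**Lemma 4.2.** *There is an absolute constant $S_1\ge4$ with the following property. Let $\kappa_0\in\mathcal N$ and $\theta>0$. Suppose that at $\kappa_0$,*
$$R_n\ge0,\qquad\min(s_n,\gamma_n)\ge\max(S_1,\theta\gamma_n).$$
*Then there is a disc $B(\kappa_1,\varrho)\subset\mathcal H\cap B(0,3+3|\kappa_0|)$ on which $R_n\ge1$, with $|\kappa_1-\kappa_0|\le C(\theta)\varrho$.*

*Proof.* Let $\gamma=\gamma_n(\kappa_0)$, $\sigma_0=\min(s_n(\kappa_0),\gamma)$ and $\tau=c_2\sigma_0$. Choose $i$ with $R_n=\operatorname{Re}(a_i-a_n)$ at $\kappa_0$. By Lemma 2.1(c), this number is at most $\gamma+3$. We construct $G$ on
$$W=B_\tau\cup\{\zeta:0<|\zeta|<10\gamma,\ |\arg(-\zeta)|<\pi/4\}.$$

We show that the bounds $\sigma\ge\tau/4$ and $|\gamma_n-\gamma|\le\gamma/2$ persist along each radius. While they hold, every $j<n$ with $|\operatorname{Re}(a_n-a_j)|\le12\gamma$ satisfies
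$$\varepsilon_j\le16/\tau+(1+12\gamma)e^{-\gamma/2}<c_1,$$
provided $S_1$ is large. This applies to $j=i$. By (4.1), and again for large $S_1$, we get $|\gamma_n-\gamma|\le\gamma/4$. For $t\le\tau$ we get $\sigma\ge\sigma_0/2>\tau$, as in Lemma 4.1.

Now consider a radius in the sector. As long as $R_n>-1$, the estimate $\varepsilon_j<c_1$ also applies to every $j$ attaining the minimum that defines $R_n$. For these $j$, Proposition 3.2(a) gives $|\partial_\kappa(a_n-a_j)/\varphi'-1|<1/4$. Hence
$$\dot R_n\ge\cos(\pi/4)-1/4>1/3,$$
and so $R_n\ge t/3$. Since $s_n\ge R_n$, we have $\sigma\ge\tau/3$ for $t\ge\tau$. Both bounds therefore persist, and $G$ exists.

On $G(B(-8\gamma,\gamma))$ we have $R_n\ge7\gamma/3\ge\gamma_n+3$. These parameters are hyperbolic by Lemma 2.1(c). The hyperbolic distance in $W$ from $0$ to $-8\gamma$ is bounded in terms of $\theta$, so Koebe's theorem gives the required disc. Finally, by (4.1), $\log(1+|\kappa|)$ changes along a radius by at most $C\gamma e^{-\gamma/4}\le1$. ∎

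## 5. Proof of Theorem A

Call $\kappa_0\in\mathcal N$ *typical* if it is a Lebesgue density point of $\mathcal N$ and
$$\int_{B(\kappa_0,1)}\frac{\operatorname{dist}(\kappa,\mathcal N)}{|\kappa-\kappa_0|^3}\,d^2\kappa<\infty.\tag{5.1}$$
Interior points of $\mathcal N$ are typical. Since $\mathcal N$ is closed, almost every point of $\mathcal N$ is typical, by the theorems of Lebesgue and Marcinkiewicz [St, Ch. I, §2].

If $\kappa\in\mathcal N$ and $0$ lies in the Fatou set, then $f$ has an indifferent cycle. Such parameters form a null subset of $\overline{\mathcal H}$, since multipliers are non-constant; see [EL] for these facts. Together with the theorem of Aspenberg and Cui, this disposes of all $\kappa\in\mathcal N$ with $\Delta_n\not\to0$.

If $\Delta_n\to0$, then $0$ belongs to the Julia set $J$. Indeed, a recurrent Fatou point is periodic or lies in a Siegel disc, and both are impossible for an omitted value.

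Fix an absolute constant $C_*$ such that every $h\ge\frac12\log C_*$ satisfies $h\ge\max(40,5S_1)$ and $e^h\ge C_0h$. It remains to derive a contradiction from the assumption
$$\kappa_0\text{ is typical},\qquad\Delta_n\to0,\qquad\limsup\Gamma_n>C_*.$$
From now on constants may depend on $\kappa_0$, and quantities are evaluated at $\kappa_0$ unless another parameter is indicated. Put
$$x_n=\log(1/\Delta_n),\qquad X_n=\log M_n.$$
Both sequences are non-decreasing and tend to infinity.

### Step 1. Radii at closest returns

*For each $\theta\in(0,1)$ and all large $n$,*
$$R_n\ge0\ \text{ and }\ \min(s_n,\gamma_n)\ge S_1\quad\Longrightarrow\quad s_n<\theta\gamma_n.\tag{5.2}$$

Otherwise Lemma 4.2 gives a hyperbolic disc for infinitely many $n$. As $\kappa_0$ is a density point of $\mathcal N$, the radii of these discs are bounded below. The discs lie in a bounded set, so infinitely many of them share a point.

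At that parameter $R_n\ge1$ infinitely often, so $\Delta_n\to0$. This is impossible for a hyperbolic map, whose singular orbit converges to a cycle not containing $0$.

### Step 2. We have $x_{n+1}=o(X_n)$

Put $\Lambda_p=X_p-x_p$. There are arbitrarily large $p$ with $\Lambda_p\ge\log C_*$. Take such a $p$ and let $h=\Lambda_p/2$. Suppose that $n\ge p$ satisfies
$$R_n\ge0,\qquad x_n\le x_p+h,\qquad\xi:=x_{n+1}-x_p\ge5S_1.\tag{5.3}$$

Corollary 2.3 with $S=h$ and $\rho=e^{-h}\Delta_p$ gives $s_n\ge\frac14\min(h,\xi)$. Also $s_n\ge R_n\ge\xi-h$. Together these give $s_n\ge\xi/5\ge S_1$.

By Lemma 2.1(b), $|D_n|=M_n\ge M_p$, so $\gamma_n\ge h$. Thus (5.2) applies. For any given $\theta$ and all large $p$, it yields
$$X_n\ge\gamma_n\ge\frac{\xi}{5\theta},\qquad\Lambda_{n+1}\ge\gamma_n-R_n\ge\Big(\frac1\theta-1\Big)\frac\xi5.\tag{5.4}$$

Start with a large $p_0$ as above. Let $p_{i+1}$ be the first index for which
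$$\xi_i:=x_{p_{i+1}}-x_{p_i}>\Lambda_{p_i}/2.$$
Apply (5.4) inductively with $p=p_i$ and $n=p_{i+1}-1$. Taking $\theta=1/100$ gives $\Lambda_{p_{i+1}}\ge19\xi_i\ge9\Lambda_{p_i}$, so the construction continues and $\xi_{i+1}\ge9\xi_i$. Letting $\theta\to0$ gives $\xi_i=o(\Lambda_{p_{i+1}})$. Hence
$$x_{p_i}\le x_{p_0}+2\xi_{i-1}=o(X_{p_i}).$$

Now let $p_i\le n<p_{i+1}$ with $R_n\ge0$. If $x_{n+1}\le2x_{p_i}$, then $x_{n+1}=o(X_n)$. Otherwise (5.3) holds for large $i$ with $\xi\ge x_{n+1}/2$, and (5.4) gives the same conclusion. The remaining indices have $x_{n+1}=x_n$, so the claim follows by monotonicity of $X_n$.

### Step 3. Lower bounds

Fix $S\ge40$ with $\tau(S/8)\ge20$. For small $\rho$, let $p(\rho)$ be the least $p$ with $\rho M_p\ge C_0S$. Then
$$X_k\le\log(1/\rho)+C\qquad(k<p(\rho)).\tag{5.5}$$
By Step 2, $x_{p(\rho)}=o(\log(1/\rho))$. So **Corollary 2.3 applies to $S$, $p(\rho)$ and $\rho$ for every sufficiently small $\rho$.**

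Take $\rho=\Delta_n$. Since $\Delta_nM_{n-1}\to\infty$, we have $p(\rho)\le n$ for large $n$. With $e_n=\min_{k<n}|D_k|$, Corollary 2.3 and Lemma 2.1(b) give
$$s_n\ge\frac{e_n\Delta_n}{4C_0},\qquad|D_n|\ge\frac{e_n\Delta_nM_{n-1}}{16C_0}\ge e_n$$
for large $n$. Thus $e_n$ is eventually constant. It follows that
$$\inf_k|D_k|>0,\qquad s_n\ge c\Delta_n,\qquad|D_n|\ge c\Delta_nM_n.\tag{5.6}$$

By Step 2, both $\Gamma_n$ and $\Gamma_n/|a_n|=\Delta_n|D_{n-1}|$ tend to infinity. Therefore, for fixed $\sigma_0$, Lemma 4.1 applies at every large $n$ with $s_n\ge\sigma_0$. Denote its chart by $G_n$, and put
$$\varrho_n=|G_n'(0)|=|\partial_\kappa a_n|^{-1}.$$
Then $\varrho_n\to0$ and $G_n(B_\tau)\subset B(\kappa_0,C\varrho_n)$. Moreover,
$$|D_n|\le e^{3X_n(\kappa_0)},\qquad\Delta_n\ge e^{-3X_n(\kappa_0)}\qquad\text{on }G_n(B_\tau).\tag{5.7}$$

Below we write $w_k(\kappa)=a_k(\kappa)+\kappa$, so that $a_{k+1}=e^{w_k}$.

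### Step 4. We have $|a_{n+1}|=o(X_n^{1/10})$

Suppose instead that $q_n=|a_{n+1}|/X_n^{1/10}$ has positive upper limit. Then there are $k_0$ and a sequence of indices $n\to\infty$ along which
$$q_n\ge c,\qquad q_k\le2q_n\quad(k_0\le k\le n).$$
To get these, approach the upper limit if it is finite, and take record values otherwise. Along this sequence, $t:=|a_{n+1}|\to\infty$.

For $k<p(\Delta_n)$, (5.5) and Step 2 give $X_k=o(X_n)$, and hence $|a_{k+1}|=o(t)$, uniformly in $k$. So $\operatorname{dist}(a_n,P_{p(\Delta_n)})\to\infty$. By Corollary 2.3, $s_n\ge S/4$. We therefore have a chart $G_n$ with $\tau\ge20$.

Uniformly on $B_\tau$,
$$w_{n+1}(G_n(\zeta))/t=e^{\zeta+i\arg a_{n+1}}+o(1).$$
Thus a subdomain of $B_\tau$ of definite area is mapped by $w_{n+1}\circ G_n$ univalently, with bounded distortion, onto $B(t,t/2)$. A definite proportion of the points $w$ of this disc satisfy $\cos(\operatorname{Im}w)\le-1/2$.

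At the corresponding parameters, $T:=|a_{n+2}|\ge e^{t/2}$, so $X_n(\kappa_0)=o(T)$. By (5.7), these parameters satisfy
$$\Delta_{n+2}\ge e^{-o(T)},\qquad|D_{n+2}|\le e^{o(T)},\qquad|a_{n+3}|\le Ce^{-T/2}.$$
They are hyperbolic by Lemma 2.1(c), and they fill a definite proportion of $B(\kappa_0,C\varrho_n)$. This contradicts the assumption that $\kappa_0$ is a density point of $\mathcal N$.

### Step 5. Many times with definite radius

Since $x_{n+1}\le|\kappa_0|+\max_{j\le n}|a_j|$, Step 4 and (5.6) have the following consequence. For large $Y$ and all $n$ with $X_n\le2Y$,
$$|a_{n+1}|\le Y^{1/10},\qquad s_n\ge e^{-Y^{1/10}},\qquad\log|D_n|\ge X_n-Y^{1/10}.\tag{5.8}$$
In particular $X_{n+1}-X_n\le\log Y$.

Let $u_*$ be a large constant, depending only on $\kappa_0$, to be specified in Step 6. By (5.5) and Step 4, we can fix $t_0\ge\max(e^{u_*},|\kappa_0|)$ with the following property. For all $t\ge t_0$, Corollary 2.3 applies to $\rho=e^{-3t}$, and
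$$|a_{k+1}|\le e^{-S}t\qquad(k<p(\rho)).\tag{5.9}$$

Let $\ell=Y^{1/5}$. For integers $0\le b\le Y^{4/5}-1$, define
$$I_b=\{n:Y+b\ell\le X_n<Y+(b+1)\ell\},\qquad t_b=\max\Big(t_0,\max_{n\in I_b}|a_{n+1}|\Big).$$
Each $I_b$ is an interval of integers with at least two elements. Call $b\ge1$ *good* if $t_b\ge t_{b-1}/2$. Since $t_0\le t_b\le Y^{1/10}$, any $C\log Y$ consecutive indices contain a good one. So we can choose at least $cY^{4/5}/\log Y$ good indices, no two of them adjacent.

For each chosen $b$, select a time $n\in I_b$ as follows.

- If $t_b>t_0$, take $n$ with $|a_{n+1}|=t_b$. We call this a time of the *first kind*.
- If $t_b=t_0$, take $n=\max I_b$, so that $|a_n|\le t_0$. We call this a time of the *second kind*.

Let $j=1+\min I_{b-1}$. The points $a_j,\dots,a_n$ have modulus at most $2t_b$, so this orbit avoids $B_\rho$ with $\rho=e^{-3t_b}$. By Corollary 2.3, its radius is at least $2\sigma_0$. For the first kind we can take $\sigma_0=S/8$, by (5.9). For the second kind, $\sigma_0$ is a positive constant independent of $Y$, by (5.6).

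By Koebe and (5.8), the pullback of $B(a_n,\sigma_0)$ to time $j$ has diameter at most
$$C|D_j/D_n|\le e^{-\ell/2}<s_j.$$
It can therefore be pulled back to time $0$. Hence $s_n\ge\sigma_0$, and the chart $G_n$ is defined at every selected time.

If $n<n'$ are selected times, apply Proposition 3.2(a) at time $n'$ with $j=0$ and $j=n$. By (5.8), both $\varepsilon_0$ and $\varepsilon_n$ are at most $e^{-\ell/2}$. Subtracting the two estimates gives
$$\varrho_{n'}\le Ce^{-\ell/2}\varrho_n.\tag{5.10}$$

### Step 6. A hyperbolic disc at each selected time

*For large $Y$ and every selected $n$, the set $\mathcal H\cap B(\kappa_0,C\varrho_n)$ contains a disc of radius $Y^{-1/5}\varrho_n$.*

A *window* at time $k$ with centre $w$ is a holomorphic map $\Phi\colon B(w,10)\to G_n(B_\tau)$ with $w_k\circ\Phi=\mathrm{id}$. Its *size* is $|\Phi'(w)|$.

**An initial window.** We first find a window at a time $n+O(1)$, of size at least $c\varrho_n$, with
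$$u_*\le\operatorname{Re}w\le\tfrac1{10}\log Y.$$

For the first kind, take time $n$ and centre $w_n(\kappa_0)$. This works because $\tau\ge20$ and $w_n(G_n(\zeta))=w_n(\kappa_0)+\zeta+o(1)$.

For the second kind, recall that escaping points accumulate at every point of $J$ [EL]. Along an escaping orbit, $\operatorname{Re}f^k(z)\to+\infty$ and $|f'(f^k(z))|\to\infty$. So for large $k$, the disc $B(f^k(z),20)$ pulls back univalently to an arbitrarily small neighbourhood of $z$.

By compactness, there are finitely many such pullbacks, all with $\operatorname{Re}(f^k(z)+\kappa_0)\ge u_*$, such that every disc of radius $\tau/2$ centred in $J\cap\overline B_{t_0}$ contains one of them. For the finitely many $k$ involved,
$$w_{n+k}(G_n(\zeta))=f_{\kappa_0}^k(a_n+\zeta)+\kappa_0+o(1)$$
uniformly on $B_\tau$. Since $a_n\in J\cap\overline B_{t_0}$, Rouché's theorem gives the initial window. On its image, the moduli of $a_{n+1},\dots,a_{n+k}$ lie between two positive constants.

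**Passing to the next time.** Let $\Phi$ be a window at time $k$ with $u=\operatorname{Re}w\ge u_*$, and let $w'$ be any point with $|w'|=e^u$. Choose $w^*$ with $|w^*-w|\le\pi$ and $e^{w^*}=w'$. For $|\zeta|<1$,
$$w_{k+1}(\Phi(w^*+\zeta))/w'=e^\zeta+O\big((1+|\kappa_0|)e^{-u}\big).$$
If $u_*$ is large enough, this gives a window at time $k+1$ with centre $w'$. Its image lies in that of $\Phi$, and its size is at least $ce^{-u}$ times the size of $\Phi$.

Let $v=\log(2\log Y)$. Repeat this construction, choosing $\operatorname{Re}w'=\min(e^u,v)$. After at most $\log\log Y$ steps the real part equals $v$. One more step gives a window $\Phi$, at a time $K\le n+2\log\log Y$, with centre $w=2\log Y$.

The first step loses a factor of at most $CY^{1/10}$ in size. Each later step loses at most $C\log Y$. So the final size is at least $Y^{-1/10-o(1)}\varrho_n$.

**The hyperbolic disc.** On $\Phi(B(w+i\pi,1/2))$ we have $\operatorname{Re}a_{K+1}\le-Y^2/2$. The moduli of $a_{n+1},\dots,a_{K+1}$ lie in $[c,Y^3]$. With (5.7), this gives
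$$\Delta_{K+1}\ge e^{-6Y},\qquad|D_{K+1}|\le e^{7Y},\qquad|a_{K+2}|\le Ce^{-Y^2/2}.$$
These parameters are hyperbolic by Lemma 2.1(c). Koebe's theorem provides the required disc.

### Step 7. Conclusion

Shrink each disc from Step 6 to half its radius. The smaller disc has distance at least $\frac12Y^{-1/5}\varrho_n$ from $\mathcal N$, so it lies in the annulus
$$\tfrac12Y^{-1/5}\varrho_n\le|\kappa-\kappa_0|\le C\varrho_n.$$
By (5.10), these annuli are pairwise disjoint for large $Y$.

Each disc contributes at least $cY^{-3/5}$ to the integral (5.1), and there are at least $cY^{4/5}/\log Y$ discs. The integral is therefore at least $cY^{1/5}/\log Y$ for all large $Y$. This contradicts (5.1) and proves Theorem A. ∎

## 6. Proof of the corollaries

For Corollary B, it suffices to show that (BS) excludes each of the four conditions. Assume (BS). In particular $\kappa\in\mathcal N$ and $0\in J$.

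**Conditions 1–3.** For infinitely many $n$ we have $R_n>0$, and then $|D_{n+1}|\le\Gamma_n$. This excludes condition 1. By Lemma 2.1(c), $R_n$ is bounded above, which excludes condition 3.

After a close return to $0$, the singular orbit follows its own initial segment for a long time. So the gaps between consecutive indices with $R_n>0$ tend to infinity. As $R_n$ is bounded above, $x_n=o(n)$. Since $\log|D_n|\le x_n+O(1)$, condition 2 fails.

**Condition 4.** First, every $\kappa\in\mathcal N$ satisfies
$$s_n\le72\,\Gamma_n.\tag{6.1}$$
Indeed, let $r=s_n/(4|D_n|)$ and choose $1\le m\le n$ with $|a_m|=\Delta_n$. The map $f^m$ is univalent on $B_r$ and omits $0$, so it maps $B_{r/2}$ into $\overline B_{9\Delta_n}$. If (6.1) failed, this would give an attracting cycle.

Suppose now that $a_n\to y$ and $s_n\ge\sigma_0>0$ along a subsequence. By (6.1), $1/|D_n|=O(\Delta_n)$ along it. Fix $S\ge40$, and put
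$$\rho=e^{-S}\Delta_n,\qquad d(z)=\min\big(S,\operatorname{dist}(z,\{|f|\ge\Delta_n\})\big).$$
Condition (i) of Lemma 2.2 holds. We check (ii) for large $n$ in the subsequence.

If $d(a_k)>0$, then $k>n$, because $a_{n+1}\to f(y)\ne0$. Put
$$r_{n,k}=\min(d(a_k),s_k)\,\frac{|D_n|}{4|D_k|}.$$
By Koebe, $f^{k-n+1}$ maps $B(a_n,r_{n,k})$ into $B_{\Delta_n}$. Periodic points accumulate at $y\in J$, and each periodic orbit stays away from $0$. Hence $\sup_kr_{n,k}\to0$. Therefore $\min(d(a_k),s_k)/|D_k|=o(\Delta_n)$ uniformly in $k$, which gives (ii).

Let $k$ be the first index with $|a_{k+1}|<\rho$. Lemma 2.2 gives $s_k\ge S/4$, so $\Gamma_k\ge S/288$ by (6.1). As $S$ and $k$ can be arbitrarily large, this contradicts (BS). Corollary B follows.

For hyperbolic $\kappa$, the singular orbit converges to the attracting cycle, so its Lyapunov exponent exists and is negative. For almost every $\kappa\in\mathcal N$, the upper exponent is at most zero by Corollary B, and the lower exponent is at least zero by [LPS]. This proves Corollary C. ∎
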